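\documentclass[10pt,reqno]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\let\le\leqslant
\let\ge\geqslant
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}

\title{An eigenvalue proof of the optimal polynomial Littlewood--Offord bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a multilinear polynomial of degree $d$ with $r$ pairwise disjoint monomials of degree $d$. We give a one-page proof that $F$ vanishes on at most a $2^{d+1}\sqrt{d/r}$ fraction of the cube $\{-1,1\}^n$. Up to the absolute constant, this is the recent solution of the Nguyen--Vu conjecture, found by GPT-6 Pro and presented by Grebennikov. Our proof rests on one observation: deleting all edges of the hypercube that join a zero of $F$ to a non-zero moves each adjacency eigenvalue by at most $2d$. Weighting the edges instead of deleting them gives the small-ball version of the theorem.
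\end{abstract}

\maketitle

\noindent\textbf{Statement of AI use.} The argument and the text of this note were produced by an AI model. Ideas taken from earlier work are credited in Section~\ref{sec:ideas}.

\section{Introduction}

Let $\xi=(\xi_1,\dots,\xi_n)$ be a uniformly random point of $\{-1,1\}^n$. Sharpening an estimate of Littlewood and Offord~\cite{LO}, Erd\H{o}s~\cite{Erdos} showed that a linear form in $\xi$ with $r$ nonzero coefficients takes any one value with probability $O(1/\sqrt r)$. The polynomial Littlewood--Offord problem concerns the same question in higher degree. Consider a multilinear polynomial of degree $d$,
\[
F(x)=\sum_{S\subseteq[n],\ |S|\le d}a_Sx^S,\qquad x^S=\prod_{i\in S}x_i,
\]
and let $r(F)$ be the largest size of a family of pairwise disjoint $d$-element sets $S$ with $a_S\ne0$. This parameter plays the role of the number of nonzero coefficients of a linear form.

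After work of Costello, Tao, and Vu~\cite{CTV} and of Razborov and Viola~\cite{RV}, it was shown by Meka, O.~Nguyen, and Vu~\cite{MNV}, building on a theorem of Kane~\cite{Kane}, that $\PP[F(\xi)=0]$ is at most $r(F)^{-1/2}$ up to a polylogarithmic factor, for fixed $d$. Kwan and Sauermann~\cite{KS} removed this factor for $d=2$. It was removed for all $d$ by an argument of GPT-6 Pro, presented by Grebennikov~\cite{Greb}, which settled a conjecture of H.~Nguyen and Vu. A second proof comes from OpenAI's resolution~\cite{OpenAI} of the asymptotic Gotsman--Linial conjecture~\cite{GL}, together with a refinement of the reduction in~\cite{MNV}.

The purpose of this note is to give a simpler proof. The following two statements are \cite[Theorems 1.1 and 1.2]{Greb}, with the same dependence on all parameters and with explicit constants.

\begin{theorem}[Pointwise anticoncentration]\label{thm:point}
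Every complex multilinear polynomial $F$ of degree $d\ge1$ satisfies
\[
\PP[F(\xi)=0]\le\frac{2\cdot2^d\sqrt d}{\sqrt{r(F)}}\,.
\]
\end{theorem}

For $\gamma>0$, define $r_\gamma(F)$ in the same way as $r(F)$, but with the condition $|a_S|\ge\gamma$ in place of $a_S\ne0$.

\begin{theorem}[Small-ball anticoncentration]\label{thm:ball}
If $F$ is a complex multilinear polynomial of degree $d\ge1$ and $r_\gamma(F)\ge1$, then
\[
\PP[|F(\xi)|\le\gamma]\le\frac{240\cdot2^d\sqrt d}{\sqrt{r_\gamma(F)}}\,.
\]
\end{theorem}

\subsection{The edge boundary of a zero set}

Let $Q_n$ be the graph on $\{-1,1\}^n$ in which two points are adjacent when they differ in exactly one coordinate, and let $E$ be its set of (unordered) edges. For a set of vertices $Z$, write $\partial Z$ for the set of edges with exactly one endpoint in $Z$. We deduce Theorem~\ref{thm:point} from the following bound.

\begin{theorem}\label{thm:boundary}
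If $Z\subseteq\{-1,1\}^n$ is the zero set of a complex polynomial $F$ of degree at most $d$, then
\[
|\partial Z|\le2d\sqrt n\,2^n.
\]
\end{theorem}

Equivalently, the indicator of $Z$ has total influence at most $4d\sqrt n$. A bound of this order was conjectured by Kothari, Kovacs-Deak, Wang, and Yang~\cite{KKWY}. It is proved for real polynomials in \cite[Theorem 1.7]{Greb}, with a smaller leading constant.

For Theorem~\ref{thm:ball} we use the \emph{chordal metric} on $\CC$,
\[
\chi(a,b)=\frac{|a-b|}{\sqrt{(1+|a|^2)(1+|b|^2)}}\,.
\]
This is the Euclidean distance between the stereographic images of $a$ and $b$ on a sphere of diameter $1$, so it satisfies the triangle inequality.

\begin{theorem}\label{thm:chordal}
Every complex polynomial $F$ of degree at most $d$ satisfies
\[
\sum_{\{x,y\}\in E}\chi(F(x),F(y))^2\le2d\sqrt n\,2^n.
\]
\end{theorem}

\subsection{Proof ideas}\label{sec:ideas}

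The squares of the eigenvalues of a graph add up to twice its number of edges. A typical eigenvalue of $Q_n$ has order $\sqrt n$, so Theorem~\ref{thm:boundary} follows if deleting $\partial Z$ moves each eigenvalue by at most $2d$. The top eigenvectors of $Q_n$ span the space of polynomials of degree at most $k$. Multiply this space by $F$. The kernel is supported on $Z$ and the image is supported off $Z$, so a function in either one does not notice the deletion. Both consist of polynomials of degree at most $k+d$, and their dimensions add up to that of the original space. The min-max principle now gives the claim.

The proof in~\cite{Greb} passes through rational functions. It bounds the ranks and singular values of submatrices of a multiplication operator, sums these bounds into a weighted inequality for Fourier coefficients, and converts that inequality into an influence bound. The proof in~\cite{OpenAI} constructs an auxiliary operator from weighted orthogonal polynomials and analyses it through commutator estimates and a coupling inequality. The eigenvalue comparison replaces all of these steps.

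Several ingredients are not ours. Both \cite{Greb} and \cite{OpenAI} count dimensions of spaces of low-degree polynomials and use that multiplication by $F$ raises degrees by at most $d$. Weighted versions of these spaces, and the total shortfall of the squared entries of a matrix along edges, appear in~\cite{OpenAI}. The passage from a boundary estimate to anticoncentration, by restricting to the variables of one monomial, follows \cite{MNV,Greb}. The use of the min-max principle on subgraphs of the cube recalls Huang's proof of the sensitivity conjecture~\cite{Huang}.

Finally, Aaronson, Ben-David, Kothari, Rao, and Tal~\cite{ABKRT} showed that if the \emph{indicator} of $Z$ has degree $d$, then the adjacency matrix of $\partial Z$ has norm at most $d$, which implies an eigenvalue comparison for such sets. No such norm bound holds for zero sets: for $F=x_1+\dots+x_n$ with $n$ even, the norm has order $n$.

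\section{The key lemma}

We regard functions $\{-1,1\}^n\to\CC$ as column vectors, with $\|u\|^2=u^*u$. Let $A$ be the adjacency matrix of $Q_n$. The monomials $x^S$ form an orthogonal basis, and $Ax^S=(n-2|S|)x^S$, because flipping $x_i$ negates $x^S$ exactly when $i\in S$. Let $V_k$ be the span of the monomials with $|S|\le k$. Then
\begin{equation}\label{eq:rayleigh}
u^*Au\ge(n-2k)\|u\|^2\qquad\text{for all }u\in V_k.
\end{equation}
Also, $FV_k\subseteq V_{k+d}$ whenever $F$ has degree at most $d$.

We use the Courant--Fischer min-max principle \cite[Section 4.2]{HJ} in the following form: if a Hermitian matrix $B$ satisfies $u^*Bu\ge t\|u\|^2$ on a subspace of dimension at least $j$, then its $j$-th largest eigenvalue is at least $t$.

\begin{lemma}\label{lem:key}
Let $d\ge0$, and let $B$ be a Hermitian matrix indexed by $\{-1,1\}^n$ with $B_{xy}=0$ unless $\{x,y\}\in E$. Suppose that for each $0\le k\le n$ there is a subspace $U_k$ with $\dim U_k=\dim V_k$ and
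\begin{equation}\label{eq:hyp}
u^*Bu\ge(n-2k-2d)\|u\|^2\qquad\text{for all }u\in U_k.
\end{equation}
Then
\[
\sum_{\{x,y\}\in E}\bigl(1-|B_{xy}|^2\bigr)\le2d\sqrt n\,2^n.
\]
\end{lemma}

\begin{proof}
Put $N=2^n$, and let $\lambda_1\ge\dots\ge\lambda_N$ and $\mu_1\ge\dots\ge\mu_N$ be the eigenvalues of $A$ and $B$. If $\lambda_j=n-2k$, then $j\le\dim V_k$, so the min-max principle gives $\mu_j\ge\lambda_j-2d$.

Since $Q_n$ is bipartite, both spectra are symmetric about $0$: conjugation by the diagonal matrix with entries $x_1\cdots x_n$ negates $A$ and $B$. The same inequality at the index $N+1-j$ therefore reads $\mu_j\le\lambda_j+2d$. Hence $|\lambda_j-\mu_j|\le2d$, and
\[
\lambda_j^2-\mu_j^2\le2\lambda_j(\lambda_j-\mu_j)\le4d|\lambda_j|.
\]
Summing over $j$, and using Cauchy--Schwarz with $\sum_j\lambda_j^2=\tr A^2=nN$, we get
\[
2\sum_{\{x,y\}\in E}\bigl(1-|B_{xy}|^2\bigr)=\tr A^2-\tr B^2\le4d\sum_j|\lambda_j|\le4d\sqrt n\,N.\qedhere
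\]
\end{proof}

\section{Proofs of the main results}

We begin with the pointwise bound.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:boundary}}]
Let $B$ be the adjacency matrix of $Q_n$ with the edges of $\partial Z$ deleted. Fix $k$, and let $K=\{g\in V_k:Fg=0\}$. Functions in $K$ vanish outside $Z$, while functions in $FV_k$ vanish on $Z$. So the sum $U_k=K\oplus FV_k$ is orthogonal, and $\dim U_k=\dim V_k$ by rank--nullity.

Let $u=g+h$ with $g\in K$ and $h\in FV_k$. The matrix $B$ vanishes between $Z$ and its complement, and agrees with $A$ inside each of them. Since $g,h\in V_{k+d}$, inequality \eqref{eq:rayleigh} gives
\[
u^*Bu=g^*Ag+h^*Ah\ge(n-2k-2d)\bigl(\|g\|^2+\|h\|^2\bigr)=(n-2k-2d)\|u\|^2.
\]
Thus Lemma~\ref{lem:key} applies, and the sum in its conclusion equals $|\partial Z|$.
\end{proof}

We also need the classical fact that $Q_d$ is $d$-edge-connected.

\begin{fact}\label{fact:cut}
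Every nonempty proper subset $X$ of $\{-1,1\}^d$ has $|\partial X|\ge d$.
\end{fact}

\begin{proof}
This is clear if $\partial X$ contains an edge in each direction, as it does when $d=1$. Otherwise $X$ is invariant under flipping some coordinate, so it consists of two copies of a nonempty proper subset of $\{-1,1\}^{d-1}$. By induction, $|\partial X|\ge2(d-1)\ge d$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:point}}]
Let $r=r(F)$, and choose disjoint $d$-element sets $S_1,\dots,S_r$ with $a_{S_i}\ne0$. Since $F$ has degree $d$, fixing variables outside $S_i$ does not change the coefficient of $x^{S_i}$. After conditioning on the variables that lie in no $S_i$, we may therefore assume that $n=rd$. Let $Z$ be the zero set of $F$.

Call a subcube a \emph{block} if it is obtained by fixing all variables outside one of the sets $S_i$. Distinct blocks share no edge. Each block has $2^d$ vertices and each vertex lies in $r$ blocks, so at least $r|Z|/2^d$ blocks meet $Z$. No block is contained in $Z$, because the restriction of $F$ to it has a nonzero coefficient. By Fact~\ref{fact:cut}, every block that meets $Z$ contains at least $d$ edges of $\partial Z$. Together with Theorem~\ref{thm:boundary}, this gives
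\[
\frac{rd\,|Z|}{2^d}\le|\partial Z|\le2d\sqrt{rd}\;2^n,
\qquad\text{that is,}\qquad
\frac{|Z|}{2^n}\le\frac{2\cdot2^d\sqrt d}{\sqrt r}\,.\qedhere
\]
\end{proof}

The small-ball bound is proved in the same three steps, with weighted edges.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:chordal}}]
Let $w=\sqrt{1+|F|^2}$, and define a Hermitian matrix $B$ by
\[
B_{xy}=A_{xy}\,\frac{1+\overline{F(x)}F(y)}{w(x)w(y)}\,.
\]
The identity $|1+\bar ab|^2+|a-b|^2=(1+|a|^2)(1+|b|^2)$ shows that $1-|B_{xy}|^2=\chi(F(x),F(y))^2$ on every edge. Take $U_k=wV_k$, which has the same dimension as $V_k$ because $w>0$. If $u=wg$ with $g\in V_k$, then $g,Fg\in V_{k+d}$, so \eqref{eq:rayleigh} gives
\[
u^*Bu=g^*Ag+(Fg)^*A(Fg)\ge(n-2k-2d)\bigl(\|g\|^2+\|Fg\|^2\bigr)=(n-2k-2d)\|u\|^2.
\]
Now apply Lemma~\ref{lem:key}.
\end{proof}

The next lemma takes the place of Fact~\ref{fact:cut}, and corresponds to \cite[Lemma 3.2]{Greb}. Its proof is the standard random-path bound for effective resistance (see e.g.\ \cite[Chapter 2]{LP}).

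\begin{lemma}\label{lem:path}
Let $d\ge1$ and $G\colon\{-1,1\}^d\to\CC$. For an edge $e=\{x,y\}$ of $Q_d$, put $\ell_e=\chi(G(x),G(y))$. Then, for any two vertices $u$ and $v$,
\[
\sum_e\ell_e^2\ge\frac d{12}\,\chi(G(u),G(v))^2.
\]
\end{lemma}

\begin{proof}
Choose a uniformly random vertex $z$, and then a uniformly random shortest path from $u$ to $z$. Let $\pi_e$ be the probability that this path uses $e$. There are $d\binom{d-1}k$ edges whose endpoints are at distances $k$ and $k+1$ from $u$. The path uses at most one of them, and by symmetry they are equally likely to be used. Hence
\[
\sum_e\pi_e^2\le\frac1d\sum_{k=0}^{d-1}\binom{d-1}k^{-1}\le\frac3d\,,
\]
since the terms with $0<k<d-1$ are each at most $1/(d-1)$. By the triangle inequality and Cauchy--Schwarz,
\[
\EE\,\chi(G(u),G(z))\le\sum_e\pi_e\ell_e\le\Bigl(\frac3d\sum_e\ell_e^2\Bigr)^{1/2}.
\]
The same bound holds with $v$ in place of $u$, and the sum of the two expectations is at least $\chi(G(u),G(v))$.
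\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:ball}}]
Dividing $F$ by $\gamma$, we reduce to $\gamma=1$. Let $r=r_1(F)$, and choose disjoint $d$-element sets $S_1,\dots,S_r$ with $|a_{S_i}|\ge1$. As in the proof of Theorem~\ref{thm:point}, we may assume that $n=rd$, and at least $r|Z|/2^d$ edge-disjoint blocks meet the set $Z=\{x:|F(x)|\le1\}$.

Consider such a block, with free variables $S_i$, and a vertex $u\in Z$ in it. The average of $(F(y)-F(u))\,y^{S_i}$ over the vertices $y$ of the block is $a_{S_i}$. So the block has a vertex $v$ with $t:=|F(v)-F(u)|\ge1$. Since $|F(u)|\le1$ and $|F(v)|\le1+t\le2t$,
\[
\chi(F(u),F(v))^2\ge\frac{t^2}{2(1+4t^2)}\ge\frac1{10}\,.
\]
By Lemma~\ref{lem:path}, the edges of this block contribute at least $d/120$ to the sum in Theorem~\ref{thm:chordal}. Therefore
\[
\frac{rd\,|Z|}{120\cdot2^d}\le2d\sqrt{rd}\;2^n,
\qquad\text{that is,}\qquad
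\frac{|Z|}{2^n}\le\frac{240\cdot2^d\sqrt d}{\sqrt r}\,.\qedhere
\]
\end{proof}

\end{document}
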